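# The number of central configurations

Claude

*Autonomous unpublished manuscript*

*Its order of growth in the $n$-body problem in $\mathbb R^p$*

**Abstract.** We show that the largest number of nondegenerate central configurations of $n$ positive masses in the Newtonian problem, with no restriction on the dimension, lies between $2^{n^2/4-O(n\log n)}$ and $4^{n^2}$. In dimension at most $p$ we obtain the lower bound $\exp(c\,np\log(2n/p))$. Up to the constant $c$, this is sharp for Newton's potential when $p$ is proportional to $n$, and for every $p$ when the potential is $r^{-\alpha}$ with $\alpha$ even.

**Keywords:** central configurations, $n$-body problem, libration points, mixed volume.

## 1 Introduction

Consider $n$ particles with masses $m_i>0$ and positions $q_i$ in a Euclidean space, moving according to
$$\ddot q_i=\sum_{j\ne i}m_j\,\frac{q_j-q_i}{r_{ij}^{\alpha+2}},\qquad r_{ij}=|q_i-q_j|.\tag{1}$$
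Throughout, $\alpha$ is a positive integer, and $\alpha=1$ is Newton's law. A configuration is *central* if the right side of (1) equals $-\lambda(q_i-q_G)$ for all $i$, where $q_G$ is the center of mass and $\lambda$ is a constant. Its *dimension* is that of its affine span. Central configurations are the shapes of the homothetic motions, and one of dimension $d$ also gives relative equilibria in $\mathbb R^{2d}$.

The oldest question about them is how many there are. Finiteness for all masses is the Chazy–Wintner–Smale problem (Smale 1998); for generic masses in the plane it was recently proved by Liu and Liu (2026). The quantitative question asks for the largest possible number, given the number of bodies, the dimension and the law of attraction (see Albouy and Fu (2007)). Exact answers are known in very few cases, so it is natural to ask first for the order of growth.

Here the known estimates are far apart. Moulton (1910) found $n!/2$ collinear configurations. Palmore (1973) gave planar lower bounds by Morse theory, and Xia (1991) counted the planar configurations for rapidly decreasing masses. All these numbers are of size $\exp(O(n\log n))$. The upper bounds of Moeckel (2001) and Dias (2017) in dimension $n-2$, and of Natrup, Wang and Wang (2025) in the plane, are at least of size $\exp(cn^2)$.

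In this paper we close this gap when the dimension is unrestricted, or is allowed to be any fixed fraction of $n$: the logarithm of the largest number of nondegenerate central configurations has order $n^2$. For even $\alpha$ we determine the order for every bound $p$ on the dimension, and find $np\log(2n/p)$. For odd $\alpha$ and $p=o(n)$ the same lower bound holds, but we do not obtain a matching upper bound. We count only nondegenerate configurations, so no finiteness theorem is assumed or proved.

The upper bound is an application of Bernstein's theorem, used for four bodies by Hampton and Moeckel (2006). For the lower bound we add small masses to a given configuration, following Xia (1991). The main work is to find nondegenerate configurations that offer a small mass very many positions.

## 2 Nondegenerate Central Configurations in $\mathbb R^d$

The multiplier $\lambda$ is positive, and a dilation makes it equal to the total mass. With this normalization the central configurations are the critical points of
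$$F=\sum_{i<j}m_im_j f(r_{ij}),\qquad f(r)=\frac{r^{-\alpha}}{\alpha}+\frac{r^2}{2}.$$
Note that $f'(1)=0$ and $f''>0$. We count critical points up to isometries, including reflections, and keep the bodies labeled.

A configuration of dimension $d$ will be regarded as lying in $\mathbb R^d$. Choose $d+1$ affinely independent bodies. Put the first at the origin and, for $1\le j\le d$, put the $(j+1)$-st in the span of $e_1,\dots,e_j$ with positive $j$-th coordinate. The collision-free configurations of this form make up an open subset $\Sigma$ of a vector space of dimension
$$D_d=nd-d(d+1)/2 .$$
We call $\Sigma$ a *slice*. It meets each isometry class in which the chosen bodies are independent exactly once, and transversally.

**Definition 1.** A central configuration of dimension $d$ is *nondegenerate* if the kernel of the Hessian of $F$ on $(\mathbb R^d)^n$ consists of the infinitesimal isometries. Equivalently, it is a nondegenerate critical point of $F|_\Sigma$. For $1\le p\le n-1$, let $N_\alpha(n,p)$ be the supremum, over all positive masses, of the number of nondegenerate central configurations of dimension at most $p$.

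**Remark 1.** On a line, $F$ is strictly convex and proper for each ordering of the bodies, once translations are removed. This gives Moulton's count $N_\alpha(n,1)=n!/2$. In dimension $n-1$ the mutual distances are local coordinates on $\Sigma$. Hence the regular simplex with unit edges is a nondegenerate central configuration for all masses.

Put $E=n(n-1)/2$. Let $\kappa=1$ if $\alpha$ is even and $\kappa=2$ if $\alpha$ is odd.

**Lemma 1.** *We have*
$$N_\alpha(n,p)\le 2^n\kappa^E\sum_{j\ge0}\binom Ej\binom{D_p}{j}(\alpha+2)^j .$$

*Proof.* At most $2^n$ slices are needed, one for each set of independent bodies. Fix one, with linear coordinates $x_1,\dots,x_D$, where $D\le D_p$. The functions $s_{ij}=r_{ij}^2$ are quadratic in $x$. With $y_{ij}=r_{ij}^{-\alpha-2}$, a central configuration solves
$$\sum_{i<j}m_im_j(1-y_{ij})\frac{\partial s_{ij}}{\partial x_l}=0\quad(1\le l\le D),\qquad y_{ij}^{\kappa}s_{ij}^{\kappa(\alpha+2)/2}=1\quad(i<j).\tag{2}$$
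The Jacobian of the second group with respect to $y$ is diagonal and invertible. Its Schur complement is twice the Hessian of $F|_\Sigma$. So a nondegenerate central configuration is an isolated complex solution of (2). After a translation of $x$, any finite set of these solutions lies in $(\mathbb C^*)^{D+E}$.

By the theorem of Bernstein (1975), the number of isolated solutions in this torus is at most the normalized mixed volume of any lattice polytopes containing the Newton polytopes of the equations. Let $\Delta\subset\mathbb R^D$ and $\Delta'\subset\mathbb R^E$ be the convex hulls of the origin and the unit vectors. We may take $D$ copies of $\Delta+\Delta'$, together with the $E$ polytopes $\kappa\,([0,e_{ij}]+(\alpha+2)\Delta)$.

Expand the mixed volume by multilinearity. A term vanishes unless $\Delta$ is chosen exactly $D$ times. If $\Delta$ is chosen in $j$ of the last $E$ polytopes, then $\Delta'$ must be chosen in $j$ of the first $D$. The mixed volume of $D$ copies of $\Delta$, $j$ copies of $\Delta'$ and $E-j$ distinct coordinate segments is $1$. The total is therefore $\kappa^E\sum_j\binom Ej\binom Dj(\alpha+2)^j$. ∎

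**Definition 2.** The *libration points* of a normalized central configuration in $\mathbb R^d$ are the critical points of
$$V(y)=\sum_i m_if(|y-q_i|),\qquad y\in\mathbb R^d\setminus\{q_1,\dots,q_n\}.$$

The next lemma is the continuation argument of Xia (1991).

**Lemma 2.** *Suppose that a nondegenerate central configuration of $K$ bodies and dimension $d$ has $L$ nondegenerate libration points. Add $\ell\le L$ bodies of mass $\varepsilon$. For small $\varepsilon>0$ the new masses have at least $L(L-1)\cdots(L-\ell+1)$ nondegenerate central configurations of dimension $d$.*

*Proof.* Use a slice defined by the original bodies, and divide the equations of the new bodies $y_1,\dots,y_\ell$ by $\varepsilon$. At $\varepsilon=0$ the system consists of the original equations and of $\nabla V(y_j)=0$. Each assignment of distinct nondegenerate libration points to the new bodies is a collision-free solution. Its Jacobian is block triangular with invertible diagonal blocks.

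By the implicit function theorem these solutions continue to small $\varepsilon$, with invertible Jacobians. They remain distinct points of one slice, so they are not congruent. ∎

We also need the reduction to a sphere when one mass dominates. It goes back to Hall (1987); see Albouy and Llibre (2002) for the spatial case. For unit vectors $x_1,\dots,x_K,y\in S^{d-1}$ put
$$\mathcal E(x)=\sum_{i<j}f(|x_i-x_j|),\qquad W(y)=\sum_i f(|y-x_i|).$$

**Lemma 3.** *Let $x$ be a critical point of $\mathcal E$ on $(S^{d-1})^K$ whose vectors span $\mathbb R^d$. Suppose that the kernel of its Hessian consists of the infinitesimal rotations, and that $W$ has $L$ nondegenerate critical points on the sphere. Then for small $\mu>0$ the masses $1,\mu,\dots,\mu$ have a nondegenerate central configuration of dimension $d$ with at least $L$ nondegenerate libration points.*

*Proof.* Take a slice with the large mass at the origin, and write the other positions as $\rho_ix_i$. Then
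$$F=\mu\sum_i f(\rho_i)+\mu^2\sum_{i<j}f(|\rho_ix_i-\rho_jx_j|).$$
Divide the radial equations by $\mu$ and the angular ones by $\mu^2$. At $\mu=0$ they are solved by $\rho_i=1$ and the given $x$. The Jacobian is block triangular. Its diagonal blocks are $f''(1)I$ and the Hessian of $\mathcal E$ on the slice, so the solution continues and stays nondegenerate.

Along the continued solution,
$$V(\rho y)=f(\rho)+\mu\sum_i f(|\rho y-\rho_ix_i|).$$
Divide the angular equations of $\nabla V=0$ by $\mu$. The same argument now applies at $\rho=1$ and each nondegenerate critical point of $W$. ∎

## 3 Counting Central Configurations in $\mathbb R^p$

Our main result is the following.

**Theorem 1.** *For each positive integer $\alpha$ there are constants $c,C>0$ such that, for all $n\ge3$ and $1\le p\le n-1$,*
$$c\,np\log\frac{2n}{p}\ \le\ \log N_\alpha(n,p)\ \le\ C\,np\log\frac{2n}{p}+\binom n2\log\kappa .$$
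*In particular, $\log N_\alpha(n,p)$ has order $np\log(2n/p)$ for all $p$ when $\alpha$ is even. For every $\alpha$ and every fixed $\delta>0$, it has order $n^2$ in the range $p\ge\delta n$.*

We shall apply Lemma 3 to regular polygons in orthogonal planes. Let $g\ge2$ and $k\ge6$, write $\mathbb R^{2g}=\Pi_1\oplus\dots\oplus\Pi_g$, and set
$$\theta_j=\frac{2\pi j}{k},\qquad x_{a,j}=(\cos\theta_j,\sin\theta_j)\in\Pi_a\qquad(1\le a\le g,\ j\in\mathbb Z/k).\tag{3}$$
The symmetries of (3) that fix a vertex fix only the line through that vertex. Hence (3) is a critical point of $\mathcal E$.

For unit vectors with inner product $t$ we have $f(|x-y|)=h(t)+1-t$, where
$$h(t)=\frac1\alpha(2-2t)^{-\alpha/2}.$$
All Taylor coefficients of $h$ at $0$ are positive. Put $h_1=h'(0)$, $h_2=h''(0)$, and
$$R_j=h'(\cos\theta_j)=\Big(2\sin\frac{\theta_j}2\Big)^{-\alpha-2},\qquad \Lambda_m=\sum_{j=1}^{k-1}R_j(1-\cos m\theta_j).$$
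The quadratic form $\sum_{j<l}R_{l-j}|\xi_j-\xi_l|^2$ has eigenvalue $\Lambda_m$ on the Fourier modes $\pm m$ of $\mathbb Z/k$. This diagonalization is standard for polygons (see Perko and Walter (1985)). We first separate the eigenvalues.

**Lemma 4.** *There is $k_0\ge6$, depending only on $\alpha$, such that for $k\ge k_0$*
$$\Lambda_1>h_1k,\qquad \Lambda_m>\Lambda_1+\tfrac12h_2k\quad(2\le m\le k-2).$$

*Proof.* Let
$$w_j=\tfrac12\big(2\sin(\theta_j/2)\big)^{-\alpha},\qquad \sigma_m(\theta)=\frac{\sin^2(m\theta/2)}{\sin^2(\theta/2)} .$$
Then $\Lambda_1=\sum_jw_j$ and $\Lambda_m=\sum_jw_j\sigma_m(\theta_j)$. Since $w_j\ge\theta_j^{-\alpha}/2$ and $\alpha\ge1$, we have $\Lambda_1/k\to\infty$. As $\Lambda_m=\Lambda_{k-m}$, it suffices to prove that $\Lambda_m\ge1.01\,\Lambda_1$ for $2\le m\le k/2$ and large $k$.

The weights with $\theta_j$ outside a fixed neighborhood of $0$ modulo $2\pi$ have sum $O(k)$. So for fixed $m$ we have $\Lambda_m/\Lambda_1\to\sigma_m(0)=m^2$. This settles $m=2,3,4$.

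For $5\le m\le k/2$ put $J=\lfloor k/(2m)\rfloor$, so that $J\ge k/(4m)$. If $1\le j\le J$, then $m\theta_j/2\le\pi/2$, and therefore $\sigma_m(\theta_j)\ge4m^2/\pi^2$. The $w_j$ decrease for $1\le j\le k/2$, which gives
$$\Lambda_1\le2\sum_{j\le k/2}w_j\le4m\sum_{j\le J}w_j .$$
Using the indices $j$ and $k-j$ with $1\le j\le J$, we obtain
$$\Lambda_m\ge\frac{8m^2}{\pi^2}\sum_{j\le J}w_j\ge\frac{2m}{\pi^2}\Lambda_1\ge\frac{10}{\pi^2}\Lambda_1>1.01\,\Lambda_1 .\qquad∎$$

**Lemma 5.** *Let $k\ge k_0$. For every $g\ge2$, with at most one exception, the kernel of the Hessian of $\mathcal E$ at (3) consists of the infinitesimal rotations.*

*Proof.* Let two unit vectors $x,x'$ with inner product $t$ move along geodesics with velocities $v,v'$. The second derivative of $h(\langle x,x'\rangle)$ is
$$h''(t)\big(\langle v,x'\rangle+\langle x,v'\rangle\big)^2+h'(t)\big(2\langle v,v'\rangle-t|v|^2-t|v'|^2\big).\tag{4}$$
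Let $x_{a,j}^\perp$ be $x_{a,j}$ turned through a right angle in $\Pi_a$. Write a tangent vector as
$$v_{a,j}=\tau_{a,j}\,x_{a,j}^\perp+\sum_{b\ne a}\xi^b_{a,j},\qquad \xi^b_{a,j}\in\Pi_b,$$
and put $S_a=\sum_jv_{a,j}$ and $S=\sum_aS_a$.

The vertices sum to zero, so the terms $-t$ in $\mathcal E$ contribute $-|S|^2$ to the Hessian. For vertices of different polygons $t=0$, and the second terms of (4) add up to $h_1(|S|^2-\sum_a|S_a|^2)$. The Hessian is thus
$$Q=\sum_aQ_1(\tau_a)+\sum_{a\ne b}Q_2(\xi_a^b)+\sum_{a<b}B_{ab}-h_1\sum_a|S_a|^2-(1-h_1)|S|^2,\tag{5}$$
where, with $\psi(\theta)=h(\cos\theta)$,
$$\begin{aligned}
Q_1(\tau)&=\sum_{j<l}\psi''(\theta_{l-j})(\tau_j-\tau_l)^2,\\
Q_2(\xi)&=\Lambda_1\sum_j|\xi_j|^2-\sum_{j<l}R_{l-j}|\xi_j-\xi_l|^2,\\
B_{ab}&=h_2\sum_{j,l}\big(\langle\xi^b_{a,j},x_{b,l}\rangle+\langle x_{a,j},\xi^a_{b,l}\rangle\big)^2 .
\end{aligned}$$
Differentiation gives $\psi''(\theta_j)=R_j\big(1+\alpha\cos^2(\theta_j/2)\big)\ge R_j$. By Lemma 4,
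$$Q_1(\tau)\ge\Lambda_1\sum_j\tau_j^2\qquad\text{when }\sum_j\tau_j=0.\tag{6}$$

Separate the Fourier modes by writing
$$\xi^b_{a,j}=\eta_a^b+A_{ab}\,x_{a,j}+\zeta^b_{a,j}.$$
Here $\eta_a^b$ is independent of $j$, the map $A_{ab}:\Pi_a\to\Pi_b$ is linear, and $\zeta_a^b$ contains the modes $2,\dots,k-2$. We have $\sum_l\langle w,x_{b,l}\rangle^2=k|w|^2/2$ for $w\in\Pi_b$. Orthogonality of the modes on $(\mathbb Z/k)^2$ then gives
$$\frac{B_{ab}}{h_2}=\frac{k^2}{4}\|A_{ab}+A_{ba}^T\|^2+\frac{k^2}2\big(|\eta_a^b|^2+|\eta_b^a|^2\big)+\frac k2\sum_j\big(|\zeta^b_{a,j}|^2+|\zeta^a_{b,j}|^2\big),$$
where $\|\cdot\|$ is the Frobenius norm.

The constant part of $\tau_a$, the maps $A_{ab}$ and the vectors $\zeta$ do not contribute to $S_a$. Hence (5) is a direct sum of forms on the following four subspaces.

*(i) Constant $\tau_a$.* Here $Q$ vanishes. These are the rotations of the planes $\Pi_a$.

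*(ii) The maps $A_{ab}$.* Here $Q_2=0$, so the kernel is given by $A_{ab}=-A_{ba}^T$. Together with (i), these are exactly the infinitesimal rotations of $\mathbb R^{2g}$.

*(iii) The vectors $\zeta$.* The eigenvalues are $\Lambda_1-\Lambda_m+h_2k/2$, which are negative by Lemma 4.

*(iv) The $\tau_a$ with zero sum, and the vectors $\eta_a^b$.* Put $T\tau_a=\sum_j\tau_{a,j}x_{a,j}^\perp\in\Pi_a$, so that $S_a=T\tau_a+k\sum_{b\ne a}\eta_a^b$. On this subspace $Q=P-(1-h_1)|S|^2$, where
$$P=\sum_aP_0(\tau_a)+\gamma\sum_{a\ne b}|\eta_a^b|^2,$$
$$P_0(\tau)=Q_1(\tau)-h_1|T\tau|^2,\qquad \gamma=k\big(\Lambda_1+\tfrac12h_2k-h_1k\big).$$
Since $|T\tau|^2\le k\sum_j\tau_j^2$, Lemma 4 and (6) show that $P_0$ and $P$ are positive definite.

Regard $P_0$ and $P$ as symmetric operators, and $S$ as a linear map into $\mathbb R^{2g}$. The symmetric operator $TP_0^{-1}T^T$ of the plane commutes with rotation by $2\pi/k$. It is therefore a scalar $\chi$, which does not depend on $g$. The $\Pi_b$-component of $S$ is $T\tau_b+k\sum_{a\ne b}\eta_a^b$, and different values of $b$ involve disjoint variables. Hence
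$$SP^{-1}S^T=\Big(\chi+\frac{(g-1)k^2}{\gamma}\Big)I .$$

A kernel vector $v$ in (iv) satisfies $v=(1-h_1)P^{-1}S^TSv$. If $v\ne0$, then $Sv\ne0$, and applying $S$ yields
$$(1-h_1)\Big(\chi+\frac{(g-1)k^2}{\gamma}\Big)=1 .$$
For given $k$, this holds for at most one $g$. ∎

**Lemma 6.** *For the configuration (3), the function $W$ has at least $k^g$ nondegenerate critical points.*

*Proof.* Write the $\Pi_a$-component of $y$ as $\sqrt{u_a}\,(\cos\varphi_a,\sin\varphi_a)$, with $u_a>0$ and $\sum_au_a=1$. The vertices sum to zero, so
$$W=gk+\sum_aG(u_a,\varphi_a),\qquad G(u,\varphi)=\sum_jh\big(\sqrt u\cos(\varphi-\theta_j)\big).$$
For $0<u<1$, the Taylor series of $h$ gives
$$G(u,\varphi)=k\sum_{s\ge0}\frac{h^{(s)}(0)}{2^s\,s!}\,u^{s/2}\sum_{\substack{0\le l\le s\\ k\mid s-2l}}\binom sl\cos\big((s-2l)\varphi\big).$$
All coefficients are nonnegative, and the term $s=1$ is absent. At $\varphi=\theta_j$ we therefore have
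$$G_\varphi=G_{u\varphi}=0,\qquad G_{\varphi\varphi}<0,\qquad G_{uu}>0 .$$
The last two inequalities are strict because of the terms $s=k$ and $s=4$, respectively.

Take $u_a=1/g$ for all $a$, and choose each $\varphi_a$ among the $k$ angles $\theta_j$. The derivatives $G_u(u_a,\varphi_a)$ are equal, so this is a critical point on $\sum_au_a=1$. Its Hessian is positive definite in the $u$ variables and negative definite in the $\varphi$ variables, with no mixed terms. ∎

*Proof of Theorem 1.* By Vandermonde's identity and $D_p\le np$,
$$\sum_j\binom Ej\binom{D_p}j=\binom{E+D_p}{D_p}\le\binom{E+np}{np}\le\Big(\frac{2en}{p}\Big)^{np}.$$
Lemma 1 now gives
$$N_\alpha(n,p)\le\kappa^E\Big(2e(\alpha+2)\,\frac{2n}{p}\Big)^{np}.$$
Since $2n/p>2$, this is the upper bound.

For the lower bound, put
$$g_0=\Big\lfloor\min\Big(\frac p2,\ \frac{n-1}{2k_0}\Big)\Big\rfloor .$$
If $g_0\le3$, then $p<8k_0$. In this case the bound follows from $N_\alpha(n,p)\ge n!/2$, with $c$ depending only on $k_0$.

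Suppose that $g_0\ge4$, and put $k=\lfloor(n-1)/(2g_0)\rfloor$. Then $k\ge k_0$ and $n\le4g_0k$. Choose $g\in\{g_0-1,g_0\}$ that is not the exception in Lemma 5. By Lemmas 3, 5 and 6 there is a nondegenerate central configuration of $1+gk$ bodies, of dimension $2g\le p$, with at least $k^g$ nondegenerate libration points.

There remain $\ell=n-1-gk\ge(n-1)/2$ bodies to place. Since $k\ge6$ and $g\ge3$,
$$\ell\le4g_0k\le6gk\le k^g/2 .$$
Lemma 2 and the inequality $g-1\ge g_0/2$ give
$$N_\alpha(n,p)\ge(k^g/2)^\ell\ge k^{(g-1)\ell}\ge k^{g_0(n-1)/4}.$$
Finally, $g_0\ge p/(4k_0)$. Also $k\ge n/(2p)$ and $k\ge6$, so $k^2\ge2n/p$. Therefore
$$\log N_\alpha(n,p)\ge\frac{(n-1)p}{32k_0}\log\frac{2n}p .\qquad∎$$

When the dimension is unrestricted, the constants can be made explicit. For this we replace the polygons by a regular simplex, whose libration points were studied by Leandro (2008). We prove directly the existence and nondegeneracy that we need.

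**Theorem 2.** *In the Newtonian problem,*
$$2^{\,n^2/4-O(n\log n)}\le N_1(n,n-1)\le4^{\,n^2}.$$
*More precisely, let $K\ge8$ be even, let $L=\binom K{K/2}$, and let $1\le\ell\le L$. Then $K$ unit masses and $\ell$ sufficiently small equal masses have at least $L(L-1)\cdots(L-\ell+1)$ nondegenerate central configurations of dimension $K-1$.*

*Proof.* We have $D_{n-1}=E$, so Lemma 1 gives
$$N_1(n,n-1)\le2^{n+E}\sum_j\binom Ej^23^j\le2^{n+E}(1+\sqrt3)^{2E}\le2^n15^E\le4^{n^2}.$$

For the lower bound, place unit masses at $e_j/\sqrt2\in\mathbb R^K$. By Remark 1 they form a nondegenerate central configuration. Write a point of their affine span as $z/\sqrt2$, with $\sum_jz_j=1$. Then
$$V=\sum_j\phi(s_j),\qquad \phi(s)=s^{-1/2}+\frac s2,\qquad s_j=\frac{|z|^2+1}2-z_j .$$
Let $\sigma\in\{\pm1\}^K$ have zero sum, and consider the line $z_j=1/K+t\sigma_j$. On it $s_j$ equals $s_-$ when $\sigma_j=1$ and $s_+$ when $\sigma_j=-1$, where
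$$s_\pm=\frac12-\frac1{2K}+\frac{Kt^2}2\pm t>0 .$$
Along the line,
$$\frac{dV}{dt}=\frac K2\big[(Kt-1)\phi'(s_-)+(Kt+1)\phi'(s_+)\big].\tag{7}$$

At $t=2/K$ we have $s_-<s_+=\frac12+\frac7{2K}<1$. Since $\phi'<0$ on $(0,1)$, the expression (7) is negative there. It is positive for large $t$, so it vanishes at some $t>2/K$. The line is the fixed set of the permutations preserving $\sigma$, so this zero is a libration point. The $L$ choices of $\sigma$ give distinct points.

Let $\beta=(\phi'(s_+)-\phi'(s_-))/(2t)$ be the mean of $\phi''$ on $[s_-,s_+]$. The vanishing of (7) says that $\sum_j\phi'(s_j)=-\beta$. Hence the Hessian of $V$, on vectors $w$ with zero sum, is
$$\sum_j\phi''(s_j)\big(\langle z,w\rangle-w_j\big)^2-\beta|w|^2 .$$
It splits over three subspaces: the zero-sum vectors supported where $\sigma_j=1$, those supported where $\sigma_j=-1$, and the multiples of $\sigma$.

On the first two, its eigenvalues are $\phi''(s_-)-\beta$ and $\phi''(s_+)-\beta$. Neither is zero, because $\phi''$ is strictly decreasing. Its value on $\sigma$ is
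$$\frac K2\big[(Kt-1)^2\phi''(s_-)+(Kt+1)^2\phi''(s_+)-2\beta\big].$$
This is positive, because $Kt>2$ and the convexity of $\phi''$ gives $2\beta\le\phi''(s_-)+\phi''(s_+)$. Thus all $L$ points are nondegenerate, and Lemma 2 proves the precise statement.

For large $n$, take an even $K$ with $|K-n/2|\le1$, and let $\ell=n-K$. Then $L\ge2^K/(K+1)\ge2\ell$. The number of configurations is at least
$$(L/2)^\ell\ge\frac{2^{K(n-K)}}{(2K+2)^n}=2^{\,n^2/4-O(n\log n)}.\qquad∎$$

**Remark 2.** Nondegenerate configurations persist when the masses vary, so both lower bounds hold on open sets of masses. The bound of Theorem 2 also keeps its form if we identify configurations that differ by relabeling, since that divides the count by at most $n!$.

## 4 Numerical values

The table compares Moulton's count with the lower bound of Theorem 2, taken with $K=\ell=n/2$.

| $n$ | dimension | $L$ | $n!/2$ | Theorem 2 |
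|---|---|---|---|---|
| 20 | 9 | 252 | $1.2\times10^{18}$ | $>10^{23}$ |
| 40 | 19 | 184756 | $4.1\times10^{47}$ | $>10^{105}$ |
| 100 | 49 | $1.26\times10^{14}$ | $4.7\times10^{157}$ | $>10^{705}$ |
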